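\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{Exponential Weights and Non-Gaussian Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exponentially weighted aggregate (EWA) averages candidate mean vectors with respect to a tempered Gaussian posterior. At a high enough temperature, it satisfies an oracle inequality with leading constant one for every prior. This result was first obtained for Gaussian errors and has since been extended one class of distributions at a time, leaving open which error distributions actually permit it. We answer this question for bounded candidates by showing that (a) the inequality holds for all independent, centered, sub-exponential errors, and (b) sub-exponential tails are necessary, even for uniform priors. We also locate the critical temperature. If the errors have variance $\sigma^2$ and the candidates differ by at most $D$ in each coordinate, it equals $4\sigma^2+O(D^2)$ as $D\to0$, and at any temperature below $4\sigma^2$ two nearly identical candidates already produce a regret of order $\sqrt n$. Finally, for Gaussian errors we find the sharp worst-case regret below the critical temperature. Bayesian model averaging turns out to incur, asymptotically, half the regret of selecting the most probable candidate.
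\end{abstract}

\section{Introduction}

This paper determines the error distributions under which exponential weighting retains its oracle property in regression with a fixed design. We work with the model
\begin{equation}\label{model}
Y=f+\xi,
\end{equation}
where $Y$ is the $n\times1$ vector of responses, $f\in\R^n$ is an arbitrary unknown mean, and the errors $\xi_1,\dots,\xi_n$ are integrable with mean zero. Except in Section \ref{sec:corr}, they are independent. Candidate values $\theta\in\R^n$ for $f$, such as regression fits from an independent sample or vectors of the form $Xb$, carry a prior $\pi$. We say that $\pi$ has {\sl width} at most $D$ if $|\theta_i-\theta_i'|\le D$ for all $i$ and all $\theta,\theta'$ in its support.

At temperature $\beta>0$, the exponentially weighted aggregate (EWA) is
\begin{equation}\label{ewa}
\wh\theta=\int\theta\,w(\mathrm d\theta)\quad\text{with}\quad
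w(\mathrm d\theta)\propto\exp\{-\|Y-\theta\|^2/\beta\}\,\pi(\mathrm d\theta).
\end{equation}
Under $\mathcal N(0,\sigma^2)$ errors, the choice $\beta=2\sigma^2$ gives Bayesian model averaging. The main frequentist justification of \eqref{ewa} is the {\sl sharp oracle inequality}
\begin{equation}\label{oi}
\E\|\wh\theta-f\|^2\le\mathcal R_\beta\equiv
\inf_\rho\left\{\int\|\theta-f\|^2\rho(\mathrm d\theta)+\beta\,\KL(\rho\,\|\,\pi)\right\},
\end{equation}
where $\rho$ ranges over all probability measures. For the uniform prior on $M$ candidates, \eqref{oi} bounds the {\sl regret} $\E\|\wh\theta-f\|^2-\min_j\|\theta^j-f\|^2$ by $\beta\log M$, which is the optimal order \cite{tsybakov}. Other priors turn \eqref{oi} into risk bounds for sparse or low-rank regression with no conditions on the correlations among covariates \cite{DT08,DT12,D20}.

Building on the unbiased risk calculations of George \cite{george}, Leung and Barron \cite{LB} proved an inequality of this kind for mixtures of least squares estimators, with Gaussian errors and $\beta\ge4\sigma^2$. Dalalyan and Tsybakov \cite{DT08} obtained \eqref{oi} for general priors when the errors have a bounded Stein kernel or have a certain divisibility property, as the Laplace distribution does. For other symmetric errors they obtained weaker bounds, with a temperature that grows with $n$. A coupling condition introduced in \cite{DT12} and developed in \cite{D20} covers further symmetric distributions. The closest work to ours is that of Dalalyan \cite{D23}, who adapted the coupling to some asymmetric errors, including Bernoulli, binomial and bounded ones.

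All of these conditions are structural. They require either a regular density or an auxiliary perturbation of the errors, to be constructed for each class of distributions. They leave open whether light tails alone are enough for \eqref{oi}, which to our knowledge was not known even for sub-Gaussian errors. They also do not say how far the temperature can be lowered. A different estimator, the $Q$-aggregate, is known to be optimal under sub-Gaussian errors \cite{DRZ}. In the separate setting of random design with bounded responses, Lecu\'e and Mendelson \cite{LM} showed that the EWA is suboptimal at low temperatures, and H{\o}gsgaard, Rebeschini and Wegel \cite{HRW} recently proved that it is optimal in expectation at high ones.

Here we show that the tails are all that matters. For priors of bounded width, \eqref{oi} holds at a temperature not depending on $n$ if and only if the errors are sub-exponential (Theorem \ref{thm:iff}). Under Bernstein's moment condition with parameters $(\sigma^2,b)$, it suffices that
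$$\beta\ge4\sigma^2+(2\sigma+3b)D .$$
The proof rests on one observation. As a function of a single response, the posterior variance is a positive mixture of Laplace kernels, so that the EWA sees only a smoothed version of the error distribution. Going further, we show that the constant $4$ cannot be reduced for {\sl any} error distribution, and we obtain the exact asymptotics of the critical temperature for small widths, together with its linear growth rate for large ones.

Section 2 introduces the smoothed Stein kernel and proves the characterization. Section 3 uses two nearly identical candidates to locate the critical temperature. Section 4 treats correlated errors and subcritical temperatures, and Section 5 closes with a discussion.

\section{The effect of the error distribution on the oracle inequality}

\subsection{The risk of the aggregate}

All priors below have bounded support. We write $v_i=\Var_w(\theta_i)$ and
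$$
Q=\E\int\|\theta-f\|^2w(\mathrm d\theta),\qquad V=\E\sum_{i=1}^nv_i,\qquad d=\E\langle\xi,\wh\theta\rangle .
$$
The following standard decomposition underlies the arguments in \cite{LB,DT08}.

\begin{lemma}\label{lem:basic}
We have $\E\|\wh\theta-f\|^2=Q-V$ and $Q+\beta\,\E\,\KL(w\,\|\,\pi)\le\mathcal R_\beta+2d$. In particular, \eqref{oi} holds whenever
\begin{equation}\label{goal}
2d\le V+\beta\,\E\,\KL(w\,\|\,\pi).
\end{equation}
\end{lemma}
\begin{proof}
The identity is the bias--variance decomposition under $w$. Next, note that
\begin{equation}\label{wform}
w(\mathrm d\theta)\propto\exp\{(2\langle\xi,\theta\rangle-\|\theta-f\|^2)/\beta\}\,\pi(\mathrm d\theta).
\end{equation}
Hence the functional
$J(\rho)=\int(\|\theta-f\|^2-2\langle\xi,\theta\rangle)\rho(\mathrm d\theta)+\beta\,\KL(\rho\,\|\,\pi)$
satisfies $J(\rho)-J(w)=\beta\,\KL(\rho\,\|\,w)\ge0$. The inequality follows by taking expectations for a nonrandom $\rho$ and using $\E\xi=0$.
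\end{proof}

For Gaussian errors, integration by parts gives
\begin{equation}\label{stein}
d=2\sigma^2V/\beta ,
\end{equation}
which explains the condition $\beta\ge4\sigma^2$. We need a substitute for \eqref{stein}.

\subsection{The smoothed Stein kernel}

For a centered real random variable $\eta$, let $m(u)=\E[\eta\,\mathbb I(\eta>u)]=\E[-\eta\,\mathbb I(\eta\le u)]\ge0$. If $g$ is nondecreasing and continuously differentiable, Tonelli's theorem, applied separately on $u>0$ and $u<0$, gives
\begin{equation}\label{zerobias}
\E[\eta\,g(\eta)]=\E[\eta\,\{g(\eta)-g(0)\}]=\int g'(u)\,m(u)\dd u .
\end{equation}
This is the zero-bias identity \cite{GR}. When $\eta$ has a density, the ratio of $m$ to that density is the Stein kernel, which is assumed bounded in \cite{DT08}. We instead smooth the numerator and the denominator before dividing.

\begin{definition}(The smoothed Stein bound)
For $a>0$, let
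$$
S_\eta(a)=\sup_{z\in\R}\ \frac{\int e^{-a|u-z|}\,m(u)\dd u}{\E\,e^{-a|\eta-z|}} .
$$
\end{definition}

Any bound on the Stein kernel also bounds $S_\eta(a)$. Unlike the kernel, however, $S_\eta(a)$ is controlled by the tails alone.

\begin{lemma}\label{lem:tails}
For every centered $\eta$ and every $a>0$,
$$
S_\eta(a)\le e^{a\E|\eta|}\;\E\left[|\eta|\,\frac{e^{a|\eta|}-1}{a}\right]\le e^{a\E|\eta|}\;\E\big[\eta^2e^{a|\eta|}\big].
$$
\end{lemma}
\begin{proof}
The numerator in the definition is at most $e^{-a|z|}\int e^{a|u|}m(u)\dd u$, and this integral is evaluated by \eqref{zerobias}. The denominator is at least $e^{-a|z|}\E e^{-a|\eta|}\ge e^{-a|z|-a\E|\eta|}$. The second inequality follows from $e^y-1\le ye^y$.
\end{proof}

The next lemma shows that posterior means supply exactly this smoothing. Bounding higher cumulants by the variance is familiar from the self-concordant analysis of logistic regression \cite{bach}. What we need is the representation \eqref{mixture} that follows from such a bound.

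\begin{lemma}\label{lem:key}
Let $\mu$ be a probability measure on an interval of length $D$, let $c>0$, and define
$$g(u)=\frac{\int t\,e^{cut}\mu(\mathrm dt)}{\int e^{cut}\mu(\mathrm dt)},\qquad h=g'.$$
Then, for every positive $a\ge cD$, we have $|h'|\le ah$ and $|h''|\le a^2h$. Moreover, for every centered $\eta$ with $S_\eta(a)<\infty$,
\begin{equation}\label{keyineq}
\E[\eta\,g(\eta)]\le S_\eta(a)\,\E\,h(\eta).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mu_k$ denote the $k$th central moment of the probability measure proportional to $e^{cut}\mu(\mathrm dt)$. Differentiating the cumulant generating function gives
$$h=c\mu_2,\qquad h'=c^2\mu_3,\qquad h''=c^3(\mu_4-3\mu_2^2).$$
Since $|\mu_3|\le D\mu_2$, $0\le\mu_4\le D^2\mu_2$ and $\mu_2\le D^2/4$, the two derivative bounds follow, and $h,h',h''$ are bounded. Integrating by parts twice on each side of $z=u$ then yields
\begin{equation}\label{mixture}
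h(u)=\int e^{-a|u-z|}\,k(z)\dd z,\qquad\text{where}\quad k=\frac{a^2h-h''}{2a}\ge0 .
\end{equation}
By \eqref{zerobias}, \eqref{mixture} and Tonelli's theorem,
\begin{align*}
\E[\eta\,g(\eta)]&=\int k(z)\int e^{-a|u-z|}m(u)\dd u\dd z\\
&\le S_\eta(a)\int k(z)\,\E e^{-a|\eta-z|}\dd z=S_\eta(a)\,\E\,h(\eta).\qedhere
\end{align*}
\end{proof}

\subsection{The oracle inequality for independent errors}

The errors in this subsection need not be identically distributed, and their distributions may depend on $f$.

\begin{theorem}\label{thm:main}
Consider the model \eqref{model} with independent centered errors and a prior of width at most $D$. If, for some $a>0$,
$$\beta\ge\max\left\{\frac{2D}{a},\ 4\max_iS_{\xi_i}(a)\right\},$$
then the EWA satisfies \eqref{oi}.
\end{theorem}
\begin{proof}
Fix $i$ and condition on the errors $\xi_j$, $j\ne i$. By \eqref{wform}, $\wh\theta_i=g(\xi_i)$ for a function $g$ as in Lemma \ref{lem:key}. Here $c=2/\beta$, and $\mu$ is the distribution of $\theta_i$ under $w$ when $\xi_i$ is set to zero. We have $h(\xi_i)=2v_i/\beta$ and $a\ge cD$, so that \eqref{keyineq} gives
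$$2\,\E[\xi_i\wh\theta_i]\le\frac{4S_{\xi_i}(a)}{\beta}\,\E v_i\le\E v_i .$$
Summing over $i$ gives $2d\le V$, and Lemma \ref{lem:basic} applies.
\end{proof}

We now make the temperature explicit. Throughout, $\Lambda(u)=\log\E e^{u\eta}$ denotes the cumulant generating function of an error $\eta$.

\begin{corollary}\label{cor:explicit}
For independent centered errors and a prior of width at most $D$, inequality \eqref{oi} holds if each error $\eta=\xi_i$ satisfies one of the following conditions.
\begin{enumerate}
\item $\E|\eta|^k\le\frac12k!\,\sigma^2b^{k-2}$ for all integers $k\ge2$, where $\sigma,b>0$, and $\beta\ge4\sigma^2+(2\sigma+3b)D$.
\item $\eta$ takes values in an interval of length $\ell$, and $\beta\ge D\ell/\log(1+D/\ell)$.
\item $\eta$ is infinitely divisible, $\Lambda$ is finite near $\pm2D/\beta$, and $|\Lambda'(\pm2D/\beta)|\le D/2$.
\end{enumerate}
\end{corollary}
\begin{proof}
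Take $a=2D/\beta$. In each case we must check that $4S_\eta(a)\le\beta$.

{\em Case 1.} The condition on $\beta$ says that $1-a(\sigma+3b/2)\ge4\sigma^2/\beta>0$. Expanding the exponential in Lemma \ref{lem:tails} and using $(j+1)/2\le(3/2)^{j-1}$, we get
$$
S_\eta(a)\le e^{a\sigma}\sigma^2\sum_{j\ge1}\frac{j+1}{2}(ab)^{j-1}
\le\frac{\sigma^2}{(1-a\sigma)(1-3ab/2)}\le\frac{\sigma^2}{1-a(\sigma+3b/2)}\le\frac\beta4 .
$$

{\em Case 2.} Let $h(u)=e^{-a|u-z|}$. We claim that
\begin{equation}\label{bounded}
\int hm\le\frac{\ell\,(e^{a\ell/2}-1)}{2a}\,\E h(\eta).
\end{equation}
Both sides are linear in the distribution of $\eta$. Every centered distribution is a mixture of centered distributions on at most two of its support points \cite[Lemma 14.4]{kallenberg}. We may thus assume that $\eta$ takes values $x<0<y$ with probabilities $1-p$ and $p$, where $\delta=y-x\le\ell$. Then $m=p(1-p)\delta$ on $[x,y)$ and $m=0$ elsewhere. We may also assume that $z\in[x,y]$, since moving $z$ to the nearest endpoint only rescales $h$ on this interval. Now $h(x)h(y)=e^{-a\delta}$, and two applications of the arithmetic--geometric mean inequality give
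$$
\int_x^yh=\frac{2-h(x)-h(y)}a\le\frac{2(1-e^{-a\delta/2})}{a},\qquad
\frac{\E h(\eta)}{p(1-p)}=\frac{h(x)}{p}+\frac{h(y)}{1-p}\ge4e^{-a\delta/2}.
$$
This proves \eqref{bounded}. Hence $4S_\eta(a)\le\beta$ as soon as $\ell(e^{D\ell/\beta}-1)\le D$, which is the stated condition.

{\em Case 3.} Let $\tau^2$ and $\nu$ be the Gaussian variance and the L\'evy measure of $\eta$, so that $\Lambda'(u)=\tau^2u+\int x(e^{ux}-1)\nu(\mathrm dx)$. We use the standard identity (see \cite{AH})
$$\E[\eta\,g(\eta)]=\E\left[\tau^2g'(\eta)+\int x\{g(\eta+x)-g(\eta)\}\,\nu(\mathrm dx)\right],$$
which holds for centered infinitely divisible $\eta$ with finite variance and bounded $g$ with a bounded continuous derivative. Take $g'(u)=h(u)=e^{-a|u-z|}$. For all $t$, we have $h(y+t)\le h(y)e^{st}$, where $s=a$ if $y\le z$ and $s=-a$ otherwise. The expression in brackets at $\eta=y$ is therefore at most $h(y)\Lambda'(s)/s$. By \eqref{zerobias},
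\begin{equation}\label{idbound}
S_\eta(a)\le\max\{\Lambda'(a),-\Lambda'(-a)\}/a ,
\end{equation}
and the right-hand side is at most $D/(2a)=\beta/4$.
\end{proof}

\begin{example}(Binary and Count Responses)
If the responses and the candidates take values in $[0,1]$, then $\beta=1/\log2<1.45$ suffices. If the $Y_i$ are Poisson with means at most $F$, then $\beta=2D/\log\{1+D/(2F)\}$ suffices.
\end{example}

\subsection{Exponential tails are necessary}

From here through Section 3, the errors are independent copies of a centered variable $\eta$. We call $\eta$ {\sl sub-exponential} if $\E e^{a|\eta|}<\infty$ for some $a>0$.

\begin{definition}(The critical temperature)
A temperature $\beta$ is {\sl valid} at width $D$ if \eqref{oi} holds for all $n$, all $f\in\R^n$ and all priors of width at most $D$. The {\sl critical temperature} $\beta^\star(D)$ is the infimum of those $\beta$ above which every temperature is valid.
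\end{definition}

\begin{theorem}\label{thm:iff}
The following statements are equivalent.
\begin{enumerate}
\item $\eta$ is sub-exponential.
\item $\beta^\star(D)<\infty$ for every $D>0$.
\item There exist $C,D>0$ with the following property. For every $n$, every $f$ and every uniform prior of width at most $D$ on $M\ge2$ candidates, some temperature gives the EWA a regret of at most $C\log M$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:tails} and Theorem \ref{thm:main} show that 1 implies 2, and 2 clearly implies 3. Assume 3. For an integer $\ell\ge1$, let $q=\PP\{\eta\ge(\ell+1)D\}$. Suppose that $q>0$, and put $N=\lceil1/q\rceil$ and $n=N+\ell$. Let $B$ be the set of the last $\ell$ coordinates, and take
$$f=\theta^0=0,\qquad\theta^j=D\,(e_j+1_B),\quad j=1,\dots,N .$$
Writing $T=\sum_{i\in B}\xi_i$, we have
$$w(\theta^j)/w(\theta^0)=\exp\big\{D\,[2\xi_j+2T-(\ell+1)D]/\beta\big\}.$$
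Consider the event that $\max_{j\le N}\xi_j\ge(\ell+1)D$ and $T\ge-\ell D/2$. Its probability is at least $(1-e^{-1})\PP(T\ge-\ell D/2)$, which exceeds $1/2$ for large $\ell$ by the law of large numbers. On this event $w(\theta^0)\le1/2$ at every temperature, so that $\wh\theta_i\ge D/2$ for all $i\in B$. The regret is thus at least $\ell D^2/8$, and
$$\ell D^2/8\le C\log(N+1)\le C\log(3/q).$$
Hence $\PP\{\eta\ge(\ell+1)D\}\le3e^{-\ell D^2/(8C)}$ for all large $\ell$, a bound which is trivial when $q=0$. Replacing $\theta^j$ by $-\theta^j$ gives the same bound for the lower tail.
\end{proof}

Note that the true mean is one of the candidates in this construction, and that the temperature was allowed to depend on it. Heavier tails therefore cannot be accommodated by tuning.

\section{The Case of Two Candidates}

\subsection{The regret with two nearly identical candidates}

Our lower bounds on the temperature all come from the two candidates $\theta^0=0$ and $\theta^1=D\,\mathbf 1$, where $\mathbf 1$ is the vector of ones and $D>0$ may be arbitrarily small. For $x>0$, let $f=(D/2-x/n)\mathbf 1$, so that $\theta^0$ is the better candidate. Write $a=2D/\beta$ and $T_n=\sum_i\xi_i$. If $\theta^1$ has prior probability $\epsilon$, its weight $W$ satisfies
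\begin{equation}\label{odds}
\frac{W}{1-W}=\frac{\epsilon}{1-\epsilon}\,e^{a(T_n-x)} .
\end{equation}
Since $\wh\theta=WD\,\mathbf 1$, expanding the squares gives
\begin{equation}\label{two}
r(x)\equiv\E\|\wh\theta-f\|^2-\|\theta^0-f\|^2=2Dx\,\E W-nD^2\,\E[W(1-W)] .
\end{equation}
The first term is the cost of giving weight to the worse candidate, and the second is the gain from averaging. Taking $\rho$ to be the point mass at $\theta^0$, we see that \eqref{oi} requires
\begin{equation}\label{need}
r(x)\le-\beta\log(1-\epsilon).
\end{equation}

A two-candidate construction with a normal approximation was used in \cite{LM} for random design. In the next lemma, averaging over $x$ identifies the threshold constant without a local limit theorem.

\begin{lemma}\label{lem:four}
Suppose that $\eta$ has variance $\sigma^2\in(0,\infty)$ and that $\beta<4\sigma^2$. Let $D>0$ and $\epsilon=1/2$. There is a $c>0$ such that, for all large $n$, the regret is at least $c\sqrt n$ for some $f\in[0,D]^n$. In particular, $\beta$ is not valid at any width.
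\end{lemma}
\begin{proof}
Let $\phi$ and $\bar\Phi$ be the standard normal density and upper tail probability. Since $s\bar\Phi(s)/\phi(s)\to1$ as $s\to\infty$, we can fix $z>0$ such that
$$I=\int_z^{z+1}\{4\sigma^2s\,\bar\Phi(s)-\beta\,\phi(s)\}\dd s>0 .$$
Write $W=W(x)$, $x_1=z\sigma\sqrt n$ and $x_2=(z+1)\sigma\sqrt n$. By \eqref{odds} and the central limit theorem, $\E W(s\sigma\sqrt n)\to\bar\Phi(s)$ for every $s$. Also $W'(x)=-aW(1-W)$. Integrating \eqref{two} and using dominated convergence, we obtain
$$
\frac1n\int_{x_1}^{x_2}r(x)\dd x
=2D\sigma^2\int_z^{z+1}s\,\E W(s\sigma\sqrt n)\dd s-\frac{D\beta}{2}\,\E[W(x_1)-W(x_2)]\ \longrightarrow\ \frac{DI}2 .
$$
For large $n$, some $x\in[x_1,x_2]$ therefore has $r(x)\ge DI\sqrt n/(4\sigma)$, and $x/n\le D/2$.
\end{proof}

A second constraint appears when the worse candidate has small prior probability.

\begin{lemma}\label{lem:mgf}
If $\beta$ is valid at width $D$, then
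\begin{equation}\label{mgf}
\max\{\Lambda(2D/\beta),\ \Lambda(-2D/\beta)\}\le D^2/\beta .
\end{equation}
\end{lemma}
\begin{proof}
Take $x=nD/2+1/a$. Then \eqref{two} gives $r(x)\ge(2D/a)\,\E W=\beta\,\E W$, so that $\E W\le-\log(1-\epsilon)$ by \eqref{need}. Divide by $\epsilon$ and let $\epsilon\to0$. Fatou's lemma and \eqref{odds} yield $\E e^{a(T_n-x)}\le1$, that is, $n\Lambda(a)\le naD/2+1$. Letting $n\to\infty$ gives $\Lambda(a)\le aD/2=D^2/\beta$. Changing the signs of $\theta^1$ and $f$ gives the bound on $\Lambda(-a)$.
\end{proof}

\subsection{Characterizations of the critical temperature}

With $a=2D/\beta$, condition \eqref{mgf} reads $\Lambda(\pm a)/a\le D/2$. By convexity of $\Lambda$, it remains true when $\beta$ is increased. Let $\beta_-(D)$ be the infimum of all $\beta\ge4\sigma^2$ satisfying \eqref{mgf}.

\begin{theorem}\label{thm:crit}
Let $\eta$ be sub-exponential with variance $\sigma^2>0$, and let $\lambda=\sup\{a:\E e^{a|\eta|}<\infty\}\in(0,\infty]$. Then the following hold.
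\begin{enumerate}
\item Every valid temperature is at least $\beta_-(D)$. In particular, $\beta^\star(D)\ge\beta_-(D)\ge4\sigma^2$.
\item If $D\le\sigma$, or if $\eta$ is infinitely divisible, then $\beta^\star(D)\le6\beta_-(D)$.
\item As $D\to\infty$, $\beta^\star(D)/D\to2/\lambda$.
\item As $D\to0$, $\beta^\star(D)=4\sigma^2+O(D^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 combines Lemmas \ref{lem:four} and \ref{lem:mgf}.

For part 2, fix $\beta>\beta_-(D)$ and let $a=2D/\beta$. Suppose first that $D\le\sigma$, so that $D^2/\beta\le1/4$ and $a\sigma\le1/2$. By \eqref{mgf},
$$\E\cosh(a\eta)-1\le e^{D^2/\beta}-1\le\frac{8D^2}{7\beta}=\frac27a^2\beta .$$
Comparing power series shows that $y^2e^{|y|/6}\le2y^2\cosh(y/6)\le4(\cosh y-1)$. Lemma \ref{lem:tails} then gives $S_\eta(a/6)\le\frac87e^{1/12}\beta<\frac32\beta$. By Theorem \ref{thm:main}, applied with $a/6$, every temperature above $6\beta$ is valid.

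Suppose next that $\eta$ is infinitely divisible. The function $\psi(u)=\tau^2u+\int|x|(e^{u|x|}-1)\nu(\mathrm dx)$ is convex on $[0,a)$, vanishes at zero and dominates $|\Lambda'(\pm u)|$. Therefore
$$
\psi(a/4)\le\frac{\psi(a/2)}2\le\frac1{2a}\int_0^a\psi(u)\dd u\le\frac{\Lambda(a)+\Lambda(-a)}{2a}\le\frac D2 ,
$$
where the third inequality uses $e^y-1-y\le e^y+e^{-y}-2$. By Corollary \ref{cor:explicit}, every temperature above $4\beta$ is valid.

For part 3, \eqref{mgf} forces $2D/\beta\le\lambda$ for every valid $\beta$. Conversely, for any fixed $a<\lambda$, Lemma \ref{lem:tails} gives $S_\eta(a)<\infty$, and Theorem \ref{thm:main} gives $\beta^\star(D)\le\max\{2D/a,4S_\eta(a)\}$.

Part 4 is proved in Appendix 1.
\end{proof}

Thus, for nearly identical candidates, the error distribution affects the critical temperature only through its variance, up to terms of order $D^2$. Even skewness has no first-order effect. For large widths, however, the dependence on $D$ is real, even with bounded errors.

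\begin{example}(Random Signs)\label{ex:signs}
Let $\eta=\pm1$ with equal probabilities. Corollary \ref{cor:explicit} gives $\beta^\star(D)\le2D/\log(1+D/2)$. For a lower bound, take $n=1$, $\epsilon=1/2$ and a fixed $x\in(0,1/2)$ in \eqref{two}. Then $\E W\ge1/4$ and $W(1-W)\le e^{-a(1-x)}$, so that $r(x)\ge Dx/2-D^2e^{-a(1-x)}$. If $\beta\le2(1-2x)D/\log D$, both $D^2e^{-a(1-x)}$ and $\beta$ are $o(D)$, and \eqref{need} fails for large $D$. Since $x$ was arbitrary, $\beta^\star(D)\sim2D/\log D$. The temperature in part 2 of Corollary \ref{cor:explicit} is thus asymptotically exact for these errors, both as $D\to0$ and as $D\to\infty$.
\end{example}

\section{Generalizations to correlated errors and low temperatures}

\subsection{Correlated errors}\label{sec:corr}

Lemma \ref{lem:key} applies to any bounded linear functional of $\theta$. This allows errors that are linear combinations of independent innovations, such as finite moving averages or random effects.

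\begin{theorem}
Suppose that $\xi=\sum_{k=1}^K\eta_kA_k$, where $A_k\in\R^n$ are fixed and the $\eta_k$ are independent and centered. Suppose that, on the support of $\pi$, $\langle A_k,\theta\rangle$ lies in an interval of length $D_k>0$. If the numbers $s_k=S_{\eta_k}(2D_k/\beta)$ are finite and the largest eigenvalue of $\sum_ks_kA_kA_k'$ is at most $\beta/4$, then \eqref{oi} holds.
\end{theorem}
\begin{proof}
Let $C_w$ be the covariance matrix of $w$. Given the other innovations, $\langle A_k,\wh\theta\rangle$ is a function of $\eta_k$ of the form in Lemma \ref{lem:key}, with $c=2/\beta$ and derivative $2A_k'C_wA_k/\beta$. Hence
$$2d\le\frac4\beta\,\E\,\mathrm{tr}\Big(C_w\sum_ks_kA_kA_k'\Big)\le\E\,\mathrm{tr}\,C_w=V,$$
and Lemma \ref{lem:basic} applies.
\end{proof}

Some structure of this kind is needed, as the next example shows.

\begin{example}(Martingale Differences)
Let $\xi_1,\dots,\xi_n$ be the increments of a simple random walk stopped on reaching $\pm K$, and let $n=K^3$. These errors are bounded martingale differences. The expected exit time is at most $K^2$ from any starting point, so that Markov's inequality, applied on blocks of length $2K^2$, gives $\PP(|T_n|<K)\le2^{-\lfloor K/2\rfloor}$. Identity \eqref{two} does not use independence. With $\epsilon=1/2$ and $x=K/2$, it gives, for $K\ge2$,
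$$r(x)\ge DK/8-K^3D^2\big(e^{-aK/2}+2^{-\lfloor K/2\rfloor}\big).$$
This tends to infinity with $K$, so that \eqref{oi} fails at every fixed temperature.
\end{example}

\subsection{The Gaussian case: the price of a low temperature}

Lemma \ref{lem:four} rules out the Bayesian temperature $2\sigma^2$. For $\mathcal N(0,\sigma^2)$ errors, we can say exactly how much is lost. Let $G_\beta(M,R)$ be the supremum of the regret of the EWA over all $n$, all $f$ and all uniform priors on $M$ candidates with $\min_j\|\theta^j-f\|^2=R$. No bound on the width is imposed. We include $\beta=0$, where $w$ is the point mass at the candidate nearest to $Y$, that is, the one with the highest posterior probability.

\begin{theorem}\label{thm:gauss}
Fix $0\le\beta<4\sigma^2$. As $M\to\infty$ and $R/\log M\to\infty$,
$$G_\beta(M,R)\sim\left(1-\frac{\beta}{4\sigma^2}\right)2\sigma\sqrt{2R\log M}.$$
\end{theorem}
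\begin{proof}
By Lemma \ref{lem:basic} and \eqref{stein},
\begin{equation}\label{gid}
\E\|\wh\theta-f\|^2=Q-\frac{\beta d}{2\sigma^2}\qquad\text{and}\qquad Q\le R+\beta\log M+2d .
\end{equation}
Both statements also hold for $\beta=0$, by the definition of the nearest candidate. For $s>0$,
$$
\int\Big\{\langle\xi,\theta-f\rangle-\frac{s\sigma^2}2\|\theta-f\|^2\Big\}w(\mathrm d\theta)
\le\frac1s\log\sum_{j=1}^M\exp\Big\{s\langle\xi,\theta^j-f\rangle-\frac{s^2\sigma^2}2\|\theta^j-f\|^2\Big\}.
$$
Each summand has mean one, so that $d\le s\sigma^2Q/2+(\log M)/s$ by Jensen's inequality. Optimizing over $s$ gives $d\le\sigma\sqrt{2Q\log M}$. Together with \eqref{gid}, this implies $Q\le(1+o(1))R$. Writing $H=\sigma\sqrt{2R\log M}$, we obtain $d\le(1+o(1))H$, uniformly over the candidates and $f$. Since $\log M=o(H)$, the regret is at most
$$\beta\log M+\Big(2-\frac\beta{2\sigma^2}\Big)d\le\Big(2-\frac\beta{2\sigma^2}+o(1)\Big)H .$$

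For the lower bound, fix $\delta\in(0,1)$ and let $\Delta=2(1-\delta)H=o(R)$. Take $n=M$, $f=0$, $\theta^1=\sqrt R\,e_1$ and $\theta^j=\sqrt{R+\Delta}\,e_j$ for $j\ge2$. Because $\max_{j\ge2}\xi_j/(\sigma\sqrt{2\log M})\to1$ in probability,
$$
\|Y-\theta^1\|^2-\min_{j\ge2}\|Y-\theta^j\|^2=2\sqrt{R+\Delta}\,\max_{j\ge2}\xi_j-\Delta-2\sqrt R\,\xi_1=(2\delta+o_P(1))H .
$$
Thus $\E w(\theta^1)\to0$ and $Q=R+(1-o(1))\Delta$. By the identity in \eqref{gid} and the bound on $d$, the regret is at least $\{2-2\delta-\beta/(2\sigma^2)-o(1)\}H$. Letting $\delta\to0$ completes the proof.
\end{proof}

In this regime, Bayesian model averaging removes half of the worst-case regret of selecting the most probable candidate. Averaging with the square root of the likelihood, which corresponds to $\beta=4\sigma^2$, removes the other half.

\section{Discussion}

For independent errors and bounded candidates, the scope of the sharp oracle inequality is now settled. Symmetry, divisibility and smoothness of the error distribution play no role, while exponential tails are indispensable. Risk bounds that are deduced from \eqref{oi} with a prior of bounded width therefore carry over to all sub-exponential errors, at the temperatures of Corollary \ref{cor:explicit}. Our findings on the temperature fall into three regimes.

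\smallskip\noindent
{\em Regime 1. The candidates are close relative to the noise:} The Gaussian rule $\beta=4\sigma^2$ is correct up to $O(D^2)$ for every sub-exponential distribution.

\smallskip\noindent
{\em Regime 2. The width is at most the standard deviation:} The critical temperature can be read off the cumulant generating function, through \eqref{mgf}, up to a factor of six.

\smallskip\noindent
{\em Regime 3. The candidates are far apart:} The critical temperature is $(2/\lambda+o(1))D$. By Example \ref{ex:signs}, it can diverge even when $\lambda=\infty$.

\smallskip
We have not found the exact value of $\beta^\star(D)$ at a fixed width for general non-Gaussian errors. Our candidates are also independent of the responses used to weight them. Mixing least squares fits computed from the same non-Gaussian data, as \cite{LB} do in the Gaussian case, would need a further argument.

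\section*{Appendix 1: Proof of Part 4 of Theorem \ref{thm:crit}}

In view of part 1, it suffices to find $C$ such that, for all small $D$, every $\beta\ge4\sigma^2+CD^2$ is valid. This time we use the Kullback--Leibler term in \eqref{goal}, which absorbs the effect of skewness. The constants $C_1,C_2,\dots$ depend only on the distribution of $\eta$.

Fix $a_0>0$ with $\E e^{2a_0|\eta|}<\infty$. Let $\beta\ge4\sigma^2$, and let $D$ be so small that $a=2D/\beta\le D/(2\sigma^2)\le a_0$. Put $\gamma=\E\eta^3/(2\sigma^2)$ and consider the linear functional
$$L(h)=\int h(u)m(u)\dd u-\sigma^2\,\E h(\eta)-\gamma\,\E[\eta\,h(\eta)].$$
By \eqref{zerobias}, applied on each half-line, $\int m=\sigma^2$, $\int u\,m(u)\dd u=\E\eta^3/2$ and $\int u^2e^{a_0|u|}m(u)\dd u<\infty$. In particular, $L$ vanishes on affine functions.

Let $h$ be as in Lemma \ref{lem:key}. The bounds $|h'|\le ah$ and $|h''|\le a^2h$ imply
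$$
h(0)e^{-a|u|}\le h(u)\le h(0)e^{a|u|}\quad\text{and}\quad
|h(u)-h(0)-h'(0)u|\le\tfrac12a^2u^2e^{a|u|}h(0).
$$
It follows that $|L(h)|\le C_1a^2h(0)\le C_2D^2\,\E h(\eta)$. Applying this to each coordinate, as in the proof of Theorem \ref{thm:main}, gives
\begin{equation}\label{app1}
2d\le\frac{4(\sigma^2+C_2D^2)}{\beta}\,V+\frac{4\gamma}\beta\,\E\sum_i\xi_iv_i . \tag{A.1}
\end{equation}

It remains to bound the last term. Let $q_i=(\theta_i-\theta_i')^2/2\in[0,D^2/2]$, so that $v_i=\int q_i\dd(w\otimes w)$. Put $s=8\gamma/\beta^2$ and
$$U(\theta,\theta')=\sum_i\{sq_i\xi_i-\Lambda(sq_i)\}.$$
Since $|s|\le|\gamma|/(2\sigma^4)$ and $\Lambda(u)\sim\sigma^2u^2/2$ at zero, we have $\Lambda(sq_i)\le\sigma^2s^2q_i^2\le\sigma^2s^2D^2q_i/2$ for small $D$. Nonnegativity of the divergence of $w\otimes w$ from the probability measure proportional to $e^U\dd(\pi\otimes\pi)$ gives the usual variational inequality
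$$\int U\dd(w\otimes w)\le2\,\KL(w\,\|\,\pi)+\log\int e^U\dd(\pi\otimes\pi).$$
For fixed $(\theta,\theta')$ we have $\E e^U=1$, so that the last term has nonpositive expectation by Jensen's inequality. Taking expectations and multiplying by $\beta/2$, we obtain
\begin{equation}\label{app2}
\frac{4\gamma}\beta\,\E\sum_i\xi_iv_i\le\beta\,\E\,\KL(w\,\|\,\pi)+\frac{16\gamma^2\sigma^2D^2}{\beta^3}\,V
\le\beta\,\E\,\KL(w\,\|\,\pi)+\frac{\gamma^2D^2}{\sigma^2\beta}\,V . \tag{A.2}
\end{equation}
By \eqref{app1} and \eqref{app2}, condition \eqref{goal} holds whenever $\beta\ge4\sigma^2+(4C_2+\gamma^2/\sigma^2)D^2$. \qed

\end{document}
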